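\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fix}{\operatorname{fix}}

\begin{document}

\title{Random generation of finite index subgroups of a surface group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe an algorithm that draws a subgroup of index $n$ in the fundamental group of a closed orientable surface of genus at least 2 or, equivalently, a pointed connected $n$-sheeted cover of that surface. The distribution is exactly uniform and the expected bit complexity is $n^{1+o(1)}$. To our knowledge, no polynomial time algorithm was available, even with an approximately uniform output. The same bound holds for non-orientable surfaces of genus at least 5, and a polynomial bound holds for cocompact Fuchsian groups of genus at least 2.
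\end{abstract}

Random covers of closed surfaces have received much attention in recent years. Their number was estimated by M\"uller and Puchta \cite{MP} and by Liebeck and Shalev \cite{LS}. Their local statistics were studied by Magee and Puder \cite{MaP} and more recently by Cassidy \cite{Cas}, and their spectral gap by Magee, Naud and Puder \cite{MNP} and by Magee, Puder and van Handel \cite{MPH}. These results concern the uniform distribution, and they rest on the representation theory of symmetric groups. They do not tell us how to draw a cover.

For free groups, the generation problem was solved by Bassino, Nicaud and Weil \cite{BNW}. They view a subgroup as a labeled graph, that is, as a tuple of partial injections. Each injection is a set of cycles and sequences, and it is produced one pointed component at a time, by the recursive method \cite{FZC}. Graphs that do not represent subgroups are rejected, and labels are forgotten. This takes linear time, and the method was later adapted to the modular group \cite{BNW2}.

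In a surface group, the generators cannot be drawn independently. In genus 2, four random permutations of $n$ points satisfy the defining relation with probability about $2/n!$. One does better by drawing three of them and solving for the fourth, which is possible when two given permutations are conjugate. If their common cycle type is guessed beforehand, this yields an exact algorithm that needs $e^{\Theta(\sqrt n)}$ attempts (see Section~\ref{sec:fix}). We know of no polynomial time algorithm in the literature, whether exact or approximate.

Our main result is an exact algorithm whose expected bit complexity is $n\exp(O((\log\log n)^4))$. Since the output has $\Theta(n\log n)$ bits, this is optimal up to a factor $n^{o(1)}$.

We keep the scheme of \cite{BNW}. What is new is that one partial injection is read in two ways, and that its sequences are closed into cycles of prescribed lengths in both readings. Revealing a permutation one value at a time is a standard technique (see \cite{BS}). So is the use of a final rejection to remove a computable bias (see \cite{Dev,MW}). Most of our work goes into showing that \emph{every} cover, however atypical, is proposed with a large enough probability.

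Section~\ref{sec:strategy} contains precise statements and an outline of the method. The basic operations on partial injections are studied in Section~\ref{sec:inj} and combined in Section~\ref{sec:handle}. The complete algorithm and its complexity are given in Section~\ref{sec:algo}. We end with an application to Fuchsian groups and some questions.

\medskip

We write $[n]=\{1,\dots,n\}$. Permutations act on the right, $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. The number of fixed points of $g$ is $\fix(g)$. The letter $C$ denotes a positive absolute constant, which may change from line to line, and $\widetilde O$ hides powers of $\log n$. We assume throughout that $n$ exceeds a suitable absolute constant; smaller values are handled by exhaustive search.

\section{Basic notions and generation strategy}\label{sec:strategy}

\subsection{Subgroups as labeled graphs}\label{sec:graphs}

Let $G$ be the fundamental group of a closed surface which is either orientable of genus at least 2, or non-orientable of genus at least 5. Then
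\begin{equation}\label{eq:pres}
G=\langle a,b,c,d,e_1,\dots,e_r\mid [a,b][c,d]=w(e_1,\dots,e_r)\rangle,
\end{equation}
where $w$ is a possibly empty product of commutators or of squares. A morphism $G\to S_n$ is a labeled graph on $[n]$ in which each generator defines a permutation. If this graph is connected, the stabilizer of 1 has index $n$, and each subgroup of index $n$ arises from exactly $(n-1)!$ connected labeled graphs. As in \cite{BNW}, it therefore suffices to draw a connected labeled graph uniformly, and we represent the subgroup by that graph.

\begin{theorem}\label{thm:main}
There is an algorithm which, given $n$ and a source of unbiased random bits, returns a uniformly distributed subgroup of index $n$ of $G$. Its expected bit complexity is $n\exp(O((\log\log n)^4))$.
\end{theorem}

\subsection{Trials and rejection}\label{sec:trials}

A \emph{trial} is a randomized procedure that either returns an object or fails. It fails in particular whenever an instruction cannot be carried out. Theorem~\ref{thm:main} will follow from the next statement.

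\begin{theorem}\label{thm:trial}
There are numbers $p_n\ge n!^{-3}\exp(-O((\log\log n)^4))$ and a trial with expected bit complexity $\widetilde O(n)$ which, given $h\in S_n$, returns only solutions of
\begin{equation}\label{eq:two}
[a,b][c,d]=h
\end{equation}
and returns each of them with probability exactly $p_n$.
\end{theorem}

Suppose that a trial returns an object $\omega$ with a computable probability $P(\omega)\ge q$. If we keep $\omega$ with probability $q/P(\omega)$, it is returned with probability exactly $q$. We call this \emph{thinning}.

A \emph{run} of a trial is the list of its random choices. An object may be produced by many runs. In that case we single out a \emph{distinguished} one and reject all the others before thinning, so that $P(\omega)$ is the probability of a single run.

\subsection{The equation of a handle}\label{sec:pointed}

Put $g=h[c,d]^{-1}$. Then (\ref{eq:two}) says that $b$ conjugates $x=a$ to $y=xg$. Let $\lambda=(\lambda_1\le\dots\le\lambda_K)$ be a partition of $n$, and let $z_\lambda$ be the order of the centralizer of a permutation of type $\lambda$.

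A \emph{pointed solution} for $(g,\lambda)$ consists of a permutation $x$ such that $x$ and $y=xg$ both have type $\lambda$, together with \emph{marks} $u_1,\dots,u_K$ and $v_1,\dots,v_K$. The $u_i$ lie on distinct cycles of $x$, the $v_i$ lie on distinct cycles of $y$, and the cycles of $u_i$ and $v_i$ have length $\lambda_i$. We give these cycles the \emph{labels} $(x,i)$ and $(y,i)$. There is a unique $b$ with $x^b=y$ and $u_ib=v_i$ for all $i$. Each solution of $[a,b]=g$ with $a$ of type $\lambda$ comes in this way from exactly $z_\lambda$ pointed solutions.

We would like to produce each pointed solution with probability about $1/n!$. Guessing a mark costs a factor $n$. But once its sequence has the required length, we may close it without a random choice, which saves a factor equal to the number of points still available. These two factors should cancel.

They do not cancel if a cycle of $y$ is closed while we work on cycles of $x$, or if few points remain available. For short cycles, such an accident requires many coincidences, and we make coincidences more likely. For the $k$ long cycles, we guess an order that avoids accidents. This costs a factor of about $k^{2k}$, which we recover from the second handle.

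Here are the parameters:
\[
L=\lceil\log_2 n\rceil,\qquad \Theta=L^{22},\qquad R=L^{40}.
\]
If $K\le L^5$, the parts of $\lambda$ that are at most $n/R$ are \emph{short} and the others are \emph{long}. If $K>L^5$, all parts are long. The number $k\ge1$ of long parts is the \emph{load} of $\lambda$. Note that $k\le L^5$ if and only if $K\le L^5$. We use the same words for cycles, labels and permutations.

\section{Operations on partial injections}\label{sec:inj}

In this section $g\in S_n$ is fixed. We build $x$ by extending a partial injection $\xi$ of $[n]$, so that $\eta=\xi g$ is a restriction of $y$.

\subsection{Two sets of cycles and sequences}

A point is \emph{exposed} if it is in the domain of $\xi$, and \emph{free} otherwise. A \emph{target} is a point outside the range of $\xi$. We denote by $M$ the number of free points, which is also the number of targets.

Both $\xi$ and $\eta$ are sets of cycles and sequences. The length of a sequence is its number of points. Each free point $s$ ends one sequence of $\xi$, whose first point we write $\alpha(s)$, and one sequence of $\eta$, whose first point we write $\beta(s)g$. Thus $\alpha$ and $\beta$ are bijections from the free points to the targets.

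A \emph{step} sets $s\xi=t$, where $s$ is free and $t$ is a target. If $t=\alpha(s)$, it closes a cycle of $\xi$. Otherwise it concatenates two sequences, and the free point $\alpha^{-1}(t)$ inherits the value $\alpha(s)$. The same holds for $\eta$ and $\beta$.

We say that $s$ is \emph{tied} if $\alpha(s)=\beta(s)$. When $\xi$ is empty, the tied points are the fixed points of $g$. A target is \emph{tying} for $s$ if the corresponding step makes an untied point tied.

\begin{lemma}\label{lem:tied}
A step ties at most two points, and each free point has at most two tying targets. If $s$ is tied and $t\ne\alpha(s)$, the step lowers the number of tied points by exactly one.
\end{lemma}

\begin{proof}
Apart from $s$, only $s'=\alpha^{-1}(t)$ and $s''=\beta^{-1}(t)$ are affected. If $s'=s''\neq s$, this point was already tied, and it remains so if $s$ is tied. If $s'\ne s''$, neither was tied. Then $s'\neq s$ becomes tied exactly when $\beta(s')=\alpha(s)$, and $s''\neq s$ becomes tied exactly when $\alpha(s'')=\beta(s)$. Each of these conditions determines $t$, and neither can hold if $s$ is tied.
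\end{proof}

It is convenient to normalize probabilities. If a portion of a run has probability $P$ and lowers the number of free points from $M$ to $M'$, its \emph{gain} is $P\,M!/M'!$. The probability of a complete run is the product of its gains, divided by $n!$. Completing $\xi$ uniformly at random has gain 1.

Some choices will be weighted. If a subset $W$ of $N$ options has weight $\omega\ge 1$ and the others have weight 1, the probability of each option is its uniform probability multiplied by its weight and divided by
\begin{equation}\label{eq:denom}
1+(\omega-1)|W|/N.
\end{equation}
The \emph{standard weights} give weight $1+4/\lfloor\sqrt M\rfloor$ to the tying targets. We use them only when $N\ge M-2$. Each value of $M$ occurs at most once in a run, and $\sum M^{-3/2}$ converges. So, by Lemma~\ref{lem:tied}, the product of the corresponding denominators (\ref{eq:denom}) over a whole run is at most $C$.

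\subsection{Closing a cycle of given length}

The \emph{turn} of the label $(x,i)$ is the following procedure.

\begin{tabbing}
\quad\=\qquad\=\kill
\textsc{Turn}$(x,i)$\\
\>choose $u_i\in[n]$, and fail if it lies on a cycle of $\xi$\\
\>\textbf{while} the sequence of $\xi$ containing $u_i$ has length less than $\lambda_i$\\
\>\>let $s$ be its last point, choose a target $t\ne\alpha(s)$ and set $s\xi=t$\\
\>close this sequence if its length is $\lambda_i$, and fail otherwise
\end{tabbing}

The turn of $(y,i)$ is defined in the same way, using $v_i$, $\eta$ and $\beta$.

\begin{lemma}\label{lem:turn}
Consider a pointed solution extending $\xi$, and one of its cycles which has $e\ge1$ free points. The turn of that cycle picks the right mark and exposes these $e$ points correctly by making $e$ choices. If these choices are uniform, the gain is $M/n$, where $M$ is taken at the beginning of the turn.
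\end{lemma}

\begin{proof}
The probability is $1/\bigl(n(M-1)\cdots(M-e+1)\bigr)$.
\end{proof}

\subsection{The last two cycles}

When only one cycle of $x$ and one cycle of $y$ remain, we are factoring a permutation into two full cycles. Such factorizations were counted by Boccara \cite{Boc}, but we need to produce them.

\begin{tabbing}
\quad\=\qquad\=\kill
\textsc{LastPair}\\
\>\textbf{while} $M>1$\\
\>\>let $s$ be the least tied point or, if there is none, the least free point\\
\>\>choose $t\notin\{\alpha(s),\beta(s)\}$ with standard weights and set $s\xi=t$\\
\>perform the only remaining step
\end{tabbing}

\begin{lemma}\label{lem:last}
Suppose that $x$ extends $\xi$, and that the $M\ge1$ free points all lie on one cycle of $x$ and on one cycle of $y$. Then \textsc{LastPair} produces $x$ with gain at least $M/C$. The gain is at least $M^2/C$ if at most $M/2$ points are tied.
\end{lemma}

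\begin{proof}
We may ignore the denominators (\ref{eq:denom}). When $m\geq2$ free points remain, there are $m-1$ options if $s$ is tied, and $m-2$ otherwise. The step prescribed by $x$ is one of them. This proves the first bound.

For the second, assume that $M\ge11$ and compare the probability of each step with $1/(m-2)$. The steps with $m\le10$ lose a bounded factor. Otherwise a loss occurs only at a tied point, and it is a factor $(m-1)/(m-2)$. If $F\le M/2$ points are tied at the outset, then by Lemma~\ref{lem:tied} they account for the first $F$ steps, with total loss $(M-1)/(M-F-1)\le3$. Later steps at tied points come in groups of one or two, right after a tying target. If that target was chosen when $m\ge 11$ points were free, the group loses at most $(m-2)/(m-4)$, which is less than the weight of the target. So the probability of $x$ is at least $1/(C(M-2)!)$.
\end{proof}

\subsection{The overlap graph}

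Let $x$ extend $\xi$. The \emph{overlap graph} is the bipartite multigraph whose vertices are the cycles of $x$ and of $y$ that contain a free point. Its edges are the free points, each of them joining the two cycles on which it lies. The first lemma provides a good order for the turns in a connected component.

\begin{lemma}\label{lem:order}
The vertices of a connected bipartite multigraph with $N\ge2$ vertices and $E$ edges can be ordered, in time $\widetilde O(N+E)$, so that for each $j\ge2$ the last $j$ vertices induce a connected graph with $E_j\ge E(j/N)^6/100$ edges.
\end{lemma}

\begin{proof}
Suppose that $N\ge20$. The walk around a spanning tree lists $2N-2$ vertices, with repetitions. Cut this list into ten consecutive blocks of size at most $N/4$. Each edge has its ends in one of 55 unordered pairs of blocks, possibly equal, so some pair receives at least $E/64$ edges. The union of these two blocks is connected and has at most $N/2$ vertices. If $N<20$, some pair of vertices carries at least $E/100$ edges.

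Iterating, we get connected sets $U_0\supseteq U_1\supseteq\cdots$, starting with all the vertices and ending with a pair. Except for that pair, $|U_i|\le N2^{-i}$, and $U_{i+1}$ always induces at least $64^{-i}E/100$ edges. We can pass from $U_{i+1}$ to $U_i$ by adding one vertex at a time, while preserving connectedness. This defines the order, read from its end. If $|U_{i+1}|\le j\le|U_i|$, then $64^{-i}\ge(j/N)^6$, as required.
\end{proof}

The other components are dealt with at once. Let $\tau$ be the permutation $s\mapsto\alpha^{-1}(\beta(s))$ of the free points. Its fixed points are the tied points.

\begin{tabbing}
\quad\=\kill
\textsc{Split}\\
\>choose $s\in[0,M/2]$ with probability $\frac1{(s+1)(s+2)}$, and $f,j\in[0,s]$ uniformly\\
\>choose uniformly a set of $f$ fixed points and a set of $j$ other cycles of $\tau$\\
\>let $Z$ be their union, and fail if $|Z|\ne s$\\
\>extend $\xi$ by a uniform bijection from $Z$ to $\alpha(Z)$
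\end{tabbing}

Here and below, the trial fails with the remaining probability when the stated probabilities add up to less than 1.

\begin{lemma}\label{lem:split}
Suppose that at most $M/100$ points are tied. Let $Z$ be the set of edges of a union of components of the overlap graph, with $s=|Z|\le M/2$. Then \textsc{Split} exposes $Z$ according to $x$ with gain at least $(4/3)^s/(s+2)^4$. It does not change $\alpha$ and $\beta$ outside $Z$.
\end{lemma}

\begin{proof}
If $i\in Z$, the sequence of $\xi$ starting at $ix$ ends at a free point on the same cycle of $x$, hence in $Z$. So $Zx=\alpha(Z)$, and similarly $Zx=\beta(Z)$. Thus $Z$ is $\tau$-invariant, and the last assertion follows.

Suppose that $\tau$ has $F$ fixed points and $J$ other cycles, of which $f$ and $j$ lie in $Z$. As $2J\le M$ and $2j\le s-f\le M/2$, we have
\[
\binom Jj^2\le\binom{2J}{2j}\le\binom M{s-f},\qquad
\binom Ff\le\Bigl(\frac{2F}M\Bigr)^f\binom{M-s+f}f .
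\]
Moreover $\binom M{s-f}\binom{M-s+f}f=\binom Ms\binom sf$ and $\binom M{s-f}\ge2^{s-f}$. Therefore
\[
\binom Ff\binom Jj\le\binom Ms\binom sf\Bigl(\frac1{50}\Bigr)^f2^{-(s-f)/2}
\le\binom Ms\Bigl(\frac1{50}+\frac1{\sqrt2}\Bigr)^s\le\binom Ms\Bigl(\frac34\Bigr)^s.
\]
The gain is $\binom Ms$ times the probability of choosing $Z$, which concludes the proof.
\end{proof}

\section{Solving the equation of a handle}\label{sec:handle}

This section is devoted to the following result.

\begin{theorem}\label{thm:handle}
There is an integer constant $C_0$ and a trial with the following property. Given $g\in S_n$ with $\fix(g)\le n/R$ and a partition $\lambda$ of load $k$, it returns each pointed solution for $(g,\lambda)$ with probability exactly
\[
\frac{C_0^{-k}\,k^{-2k}}{n!}.
\]
\end{theorem}

\subsection{The procedure}

At any moment, let $D$ consist of the marks already chosen and of the points $i$, $i\xi$ and $i\eta$, for $i$ exposed. Put
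\[
W=D\cup Dg\cup Dg^{-1}\cup\{i\mid ig=i\}.
\]
Each choice in a turn designates a point. This point is the mark for the first choice. For the later ones, it is $t$ in a turn of $x$, and $tg$ in a turn of $y$. The choice is a \emph{coincidence} if the designated point is in $W$.

\begin{tabbing}
\quad\=\qquad\=\qquad\=\kill
\textsc{Handle}$(g,\lambda)$\\
\>let $\xi$ be empty\\
\>\textbf{if} $\lambda$ has short parts \qquad\emph{// short phase}\\
\>\>choose $m\in[0,n/R]$ with probability $\frac1{(m+1)(m+2)}$\\
\>\>\textbf{for} each short label, in the order $(x,1),(y,1),(x,2),(y,2),\dots$\\
\>\>\>with probability $\frac1{2K}$ skip it, and otherwise play its turn,\\
\>\>\>giving weight $\Theta$ to coincidences if its length is at most $m$\\
\>\textsc{Split} \qquad\emph{// long phase}\\
\>choose $\rho\in[0,2k]$ uniformly, then $\rho$ long labels uniformly and independently\\
\>play their turns in that order, with uniform marks and standard weights\\
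\>with probability $\frac12$ call \textsc{LastPair}, and otherwise complete $\xi$ uniformly\\
\>choose the missing marks, uniformly among all the ways\\
\>\>of obtaining a pointed solution
\end{tabbing}

In the last instruction, a label of length $\ell$ that had no turn costs a factor at most $\ell$ times the multiplicity of $\ell$ in $\lambda$. This is at most $K\ell$ for a short label and $k\ell$ for a long one. We charge this factor to the short or to the long phase accordingly.

We now fix a pointed solution, describe its distinguished run, and estimate the gains of the two phases. In this run, all marks and targets are those of the solution.

\subsection{Short cycles}

Assume that there are short parts, so that $K\le L^5$. A short cycle is \emph{buried} if all its points lie on cycles that precede it in the order of the turns. A long cycle is \emph{eroded} if more than three quarters of its points lie on short cycles.

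\begin{example}
A fixed point of both $g$ and $x$ is also fixed by $y$. Of these two cycles of length 1, the one that comes second is buried: it is already closed when its turn arrives.
\end{example}

The distinguished run skips exactly the buried cycles. It takes $m=\lfloor n/R\rfloor$ if some cycle is eroded. Otherwise $m$ is the greatest length of a buried cycle, or 0 if there is none. We call \emph{weighted} the turns of the labels of length at most $m$.

A \emph{link} on a cycle of $y$ is a point $i$ such that $i$ and $iy$ are both exposed during weighted turns of $x$. Links on the cycles of $x$ are defined symmetrically. Let $\nu$ be the total number of links of both kinds.

\begin{lemma}\label{lem:links}
The weighted turns contain at least $\nu/2$ coincidences.
\end{lemma}

\begin{proof}
By symmetry, it suffices to compare the links on the cycles of $y$ with the coincidences in the turns of $x$. Such a turn joins into a cycle some sequences of $\xi$ that exist when it begins. Each of them is selected by exactly one choice, which designates one of its points.

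Let $i$ be a link and put $j=ix$, so that $iy=jg$. Then $j$ is the first point of a sequence $Q$, and $jg$ is the last point of a sequence $Q'$, both selected during weighted turns. If one of them has length at least 2, its points were in $D$ when it was selected, and that choice is a coincidence. Otherwise the two choices designate $j$ and $jg$. If $j=jg$, this point is in $W$. If not, the earlier of the two points is in $D$ when the later one is chosen, so the later one is in $W$.

In all cases, the selection of $Q$ or of $Q'$ is a coincidence. A selected sequence plays the role of $Q$ for at most one link, and that of $Q'$ for at most one link.
\end{proof}

\begin{lemma}\label{lem:short}
The gain of the short phase is at least $2^\nu/16$. If some cycle is eroded, then $\nu\ge n/(2R)$.
\end{lemma}

\begin{proof}
A buried cycle of length $\ell$ carries $\ell$ links. An eroded cycle of length $\ell$ carries at least $\ell-2(\ell/4)=\ell/2$ links, and $\ell>n/R$. This proves the second assertion. It also shows that $m\le2\nu$, and that the buried cycles have total length at most $\nu$.

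The choice of $m$ costs a factor $(m+1)(m+2)\le2\cdot3^m$. The decisions not to skip cost at most 4 altogether. Skipping a buried cycle of length $\ell$ and marking it later costs at most $2K\cdot K\ell\le(4K^2)^\ell$.

At most $2Kn/R$ points are exposed in this phase. By Lemma~\ref{lem:turn}, with uniform choices, the turns would have total gain at least $(1-2K/R)^{2K}\ge1/2$.

It remains to account for the weights. The weighted turns make at most $2Km$ choices, each among at least $n/2$ options. During these turns $|D|\le8Km$, and hence $|W|\le24Km+n/R\le25Kn/R$. So the product of their denominators (\ref{eq:denom}) is at most $\exp(100K^2\Theta m/R)\le2^m$. By Lemma~\ref{lem:links}, the weights contribute at least $\Theta^{\nu/2}$. The gain is therefore at least
\[
\frac1{16}\,6^{-m}(4K^2)^{-\nu}\,\Theta^{\nu/2}
\ge\frac1{16}\Bigl(\frac{L^{11}}{144K^2}\Bigr)^\nu\ge\frac{2^\nu}{16}.\qedhere
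\]
\end{proof}

\subsection{Long cycles}

Let $M_0$ be the number of free points at the beginning of the long phase, and $F_0$ the number of tied points. Whether or not there was a short phase, Lemma~\ref{lem:tied} gives
\begin{equation}\label{eq:start}
M_0\ge n/2,\qquad F_0\le 5n/L^{35}\le M_0/100.
\end{equation}
All the vertices of the overlap graph are now long cycles. The distinguished run depends on which of the following cases occurs.

\begin{itemize}
\item[(a)] Some cycle is eroded. We take $Z=\emptyset$ and $\rho=0$, and we complete $\xi$ uniformly.
\item[(b)] No cycle is eroded, and no component has more than $M_0/2$ edges. We take for $Z$ a union of components with $M_0/4\le|Z|\le M_0/2$: the largest component if it is large enough, and otherwise a union formed greedily. Then we take $\rho=0$ and complete $\xi$ uniformly.
\item[(c)] No cycle is eroded, and one component has more than $M_0/2$ edges. We let $Z$ consist of the other edges, and we order the $N\le2k$ vertices of this component by Lemma~\ref{lem:order}. We play the turns of the first $N-2$ of them and call \textsc{LastPair}.
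\end{itemize}
Remaining ambiguities are resolved by a fixed rule.

\begin{lemma}\label{lem:long}
The gain of the long phase is at least $C^{-k}k^{-2k}n^{-2k}$ in case (a), and at least $C^{-k}k^{-2k}$ in cases (b) and (c).
\end{lemma}

\begin{proof}
The list of labels costs $(2k+1)(2k)^\rho$, and the choice between the two endings costs 2. The other $2k-\rho$ long labels cost at most $k$ each, times their lengths. These factors, other than the lengths, have product at most $C^kk^{2k}$. In case (a), the lengths have product at most $n^{2k}$ and \textsc{Split} has gain at least $1/16$, so we are done.

In the other two cases, put $s=|Z|$. Consider the long cycles that have no turn, leaving out the last two cycles in case (c). In case (b), their total length is at most $2n\le16s$. In case (c), it is at most $8s$, since a cycle that is not eroded has at least a quarter of its points free. As $\ell\le100e^{\ell/100}$, the product of their lengths is at most $C^ke^{0.16s}$. Now $e^{0.16}<4/3$, so by Lemma~\ref{lem:split} and (\ref{eq:start}) the gain of \textsc{Split} compensates for this product, up to a factor $C^k$. This settles case (b).

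In case (c), the last $j$ vertices induce a connected graph. So the first of them still has a free point when its turn comes, and at that moment exactly $E_j$ points are free. The component has at least $n/4$ edges, whence $E_j\ge n(j/N)^6/400$. By Lemma~\ref{lem:turn}, and since $N!\ge(N/e)^N$, the turns have total gain at least
\[
\frac1C\prod_{j=3}^N\frac{E_j}n\ge C^{-k},
\]
times the product of the weights of the tying targets they choose.

The lengths of the last two cycles have product at most $n^2$, and $E_2\ge n/(400k^6)$. If at most $E_2/2$ points are tied when \textsc{LastPair} is called, its gain is at least $E_2^2/C$ by Lemma~\ref{lem:last}, and the proof is complete. Otherwise the same lemma leaves us short by a factor at most $n$.

If $k>L^5$, this factor is at most $2^k$, which is harmless. If $k\le L^5$, then $E_2\ge n/(400L^{30})$. The operation \textsc{Split} ties no point, and the closing steps of the turns tie at most $4k$ points. By (\ref{eq:start}) and Lemma~\ref{lem:tied}, the turns must have chosen at least $(E_2/2-F_0-4k)/2\ge E_2/8$ tying targets. Their weights have product at least $(1+4/\sqrt n)^{E_2/8}\ge n$, which supplies the missing factor.
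\end{proof}

\subsection{Proof of Theorem~\ref{thm:handle}}

In case (a) we have $k\le L^5$, and $2^\nu\ge2^{n/(2R)}\ge n^{2k}$. Thus, in all cases, Lemmas~\ref{lem:short} and~\ref{lem:long} show that the distinguished run has probability at least $C_0^{-k}k^{-2k}/n!$, for a suitable $C_0$. When \textsc{Handle} returns a pointed solution, we compute the distinguished run of that solution and fail if it differs from the actual run. Then we thin, as in Section~\ref{sec:trials}. \qed

\section{The generation algorithm}\label{sec:algo}

Two obstacles remain: the factor $k^{-2k}$, and the assumption on $\fix(g)$. We remove both by biasing the choice of $c$ and $d$.

\subsection{Permutations with a large load}

\begin{lemma}\label{lem:load}
There is a trial \textsc{Loaded} that returns each $\sigma\in S_n$ with an explicit probability $\pi(\sigma)$, depending only on the load $k$ of $\sigma$, such that
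\[
\pi(\sigma)\ge\frac{k^{3k/4}}{\Lambda\,n!},\qquad\text{where }\Lambda=\exp(O((\log\log n)^4)).
\]
\end{lemma}

\begin{proof}
Choose $k\in[n]$ with probability $1/(k(k+1))$. Let $I=(n/R,n]$ if $k\le L^5$, and $I=[1,n]$ otherwise. Let $H$ be the number of intervals $[2^i,2^{i+1})$ that meet $I$. Draw $k$ lengths independently, each integer $\ell\in I$ having probability $1/(H\ell)$. To do so, choose one of the $H$ intervals, choose $\ell$ uniformly in it, and keep it with probability $2^i/\ell$ if $\ell\in I$.

From a uniform arrangement of $[n]$, cut $k$ consecutive cycles of these lengths, and permute the remaining points uniformly. Fail unless the result $\sigma$ has load $k$. Given the lengths, each permutation with an ordered list of $k$ such cycles has probability $\ell_1\cdots\ell_k/n!$. A permutation of load $k$ has exactly $k$ cycles with length in $I$, so
\[
n!\,\pi(\sigma)=\frac{k!}{k(k+1)H^k}\ge\Bigl(\frac k{9H}\Bigr)^k
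=k^{3k/4}\Bigl(\frac{k^{1/4}}{9H}\Bigr)^k .
\]
If $k>L^5$, then $H\le L+1$ and the last factor is at least 1. If $k\le L^5$, then $H=O(\log\log n)$ and the last factor is at least $\exp(-(9H)^4)$.
\end{proof}

Call a solution of (\ref{eq:two}) \emph{normalized} if the load of $a$ is at most the loads of $b$, $c$ and $d$.

\begin{proposition}\label{prop:few}
There is a trial that returns each normalized solution with $\fix(g)\le n/R$ with an explicit probability, which is at least $1/(C\Lambda^3n!^3)$.
\end{proposition}

\begin{proof}
Draw $c$, $d$ and a third permutation by \textsc{Loaded}, and let $\lambda$ be the type of the third. Fail if $\fix(g)>n/R$. Otherwise run the trial of Theorem~\ref{thm:handle} on $(g,\lambda)$, and let $(a,b)$ be the pair defined by its output.

The type $\lambda$ of a given $a$ is drawn with probability $n!\,\pi(a)/z_\lambda$, and $(a,b)$ comes from $z_\lambda$ pointed solutions. If $a$ has load $k$, the probability of $(a,b,c,d)$ is therefore
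\[
\pi(a)\pi(c)\pi(d)\,C_0^{-k}k^{-2k}.
\]
For a normalized solution, this is at least $k^{k/4}C_0^{-k}/(\Lambda^3n!^3)$. Finally, $k^{k/4}C_0^{-k}$ is bounded below by a positive constant.
\end{proof}

\subsection{Many fixed points}\label{sec:fix}

For any $g$, the equation $[a,b]=g$ can be solved by the following naive trial. Guess a partition $\lambda$, draw $a$ uniformly of type $\lambda$ and, if $ag$ has type $\lambda$, draw one of the $z_\lambda$ conjugators $b$. Each solution is obtained with probability $\mathbb P(\lambda)/n!$. With uniform $\lambda$, this is the $e^{\Theta(\sqrt n)}$ method mentioned in the introduction. It suffices for very rare values of $g$.

\begin{proposition}\label{prop:many}
There is a trial that returns each solution with $\fix(g)>n/R$ with an explicit probability, which is at least $n!^{-3}$.
\end{proposition}

\begin{proof}
Substituting $i=jdc$ in $ig=i$ shows that $\fix(g)$ is the number of points $j$ such that
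\begin{equation}\label{eq:fix}
(jc)d=(jd)ch .
\end{equation}
Draw $c$ with probability $2^\kappa/(n+1)!$, where $\kappa$ is its number of cycles. This is the Ewens distribution with parameter 2: insert the points one at a time, with weight 2 for opening a new cycle.

Next choose the values of $d$ one at a time, following each cycle of $c$ from its least point. When $jc$ comes right after $j$, give weight 2 to the value prescribed by (\ref{eq:fix}), if it is available. A given $d$ receives this weight at least $\fix(g)-\kappa$ times. So $(c,d)$ has probability at least $2^{\fix(g)}/(n+1)!^2$.

Put $t=\lceil\sqrt n\rceil$. A partition of $n$ is determined by the multiplicities of $1,\dots,t$ and the sorted list of its larger parts, padded with zeros to length $t$. Guess these $2t$ numbers uniformly in $[0,n]$ and apply the naive trial. Each solution with $\fix(g)>n/R$ has probability at least $2^{n/R}(n+1)^{-2t-2}n!^{-3}\ge n!^{-3}$.
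\end{proof}

\subsection{Two handles}

The maps
\[
(a,b,c,d)\mapsto(b^{-1},a^b,c,d),\qquad
(a,b,c,d)\mapsto(c,d,a^{[c,d]},b^{[c,d]})
\]
are bijections of the set of solutions of (\ref{eq:two}). Composing them gives bijections $\theta_1,\dots,\theta_4$ that permute the four cycle types, $\theta_\iota$ bringing the $\iota$-th one to the first position. Fix a rational number $q=n!^{-3}\exp(-O((\log\log n)^4))$, with $O(n\log n)$ bits, below the bounds of Propositions~\ref{prop:few} and~\ref{prop:many}.

\begin{tabbing}
\quad\=\kill
\textsc{TwoHandles}$(h)$\\
\>toss a coin to select the trial of Proposition~\ref{prop:few} or that of Proposition~\ref{prop:many}\\
\>run it, and fail unless its output $\omega$ is normalized\\
\>fail if $\fix(g)$ is not in the range covered by that proposition\\
\>thin to probability $q$\\
\>choose $\iota\in[4]$ uniformly and let $\omega'=\theta_\iota^{-1}(\omega)$\\
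\>\textbf{return} $\omega'$ if $\iota$ is its first position of least load, and fail otherwise
\end{tabbing}

A solution $\omega'$ determines $\iota$, the normalized solution $\theta_\iota(\omega')$, and the outcome of the coin. So it is returned with probability exactly $p_n=q/8$, whatever $h$ may be.

\subsection{Complexity}

We complete the proof of Theorem~\ref{thm:trial}. The values of $\alpha$ and $\beta$, their inverses and the lengths of the sequences are updated with $O(1)$ operations per step. Locating the sequence of a mark takes $O(\lambda_i)$ operations, since we may fail as soon as it is found to be too long. The sets of targets, of tied points and of coincidences undergo $O(n)$ changes in all. Keeping them in balanced trees, we make each weighted choice in time $\widetilde O(1)$. A probability such as $1/((m+1)(m+2))$ is obtained by counting up from 0 and stopping at $m$ with probability $1/(m+2)$.

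The cycles of $\tau$ are computed once. The distinguished run is computed from the output in time $\widetilde O(n)$, using Lemma~\ref{lem:order}. Every probability needed for thinning is a quotient of products of $O(n)$ integers of $O(\log n)$ bits, together with $q$ in the last thinning. Balanced products and fast multiplication evaluate it in $\widetilde O(n)$ bit operations. Finally, uniform integers and events of rational probability are drawn exactly from unbiased bits, in expected time nearly linear in their size \cite{Dev}. Theorem~\ref{thm:trial} follows. \qed

\subsection{Connected graphs}

We use two classical facts, both of which can be found in \cite{LS}. By the formula of Frobenius, Equation~(\ref{eq:two}) has
\[
n!^3\sum_\chi\frac{\chi(h)}{\chi(1)^3}
\]
solutions, the sum being over the irreducible characters of $S_n$. Moreover $\sum_\chi\chi(1)^{-2}$ tends to 2 as $n$ tends to infinity.

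\begin{lemma}\label{lem:conn}
Uniformly over even $h$, Equation~(\ref{eq:two}) has $(2+o(1))\,n!^3$ solutions for which $\langle a,b,c,d\rangle$ is transitive.
\end{lemma}

\begin{proof}
The two linear characters contribute $2\,n!^3$, and the others contribute $o(n!^3)$ since $|\chi(h)|\le\chi(1)$. The same formula shows that such an equation has at most $C\,s!^3$ solutions in $S_s$, for every $s$. So the number of intransitive solutions is at most
\[
C\sum_{1\le s\le n/2}\binom ns s!^3(n-s)!^3
=C\,n!^3\sum_{1\le s\le n/2}\binom ns^{-2}=o(n!^3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is as follows.
\begin{tabbing}
\quad\=\qquad\=\kill
\textsc{RandomSubgroup}$(n)$\\
\>\textbf{repeat}\\
\>\>draw $e_1,\dots,e_r$ uniformly in $S_n$\\
\>\>call \textsc{TwoHandles}$(w(e_1,\dots,e_r))$\\
\>\textbf{until} the call succeeds and the graph of $a,b,c,d,e_1,\dots,e_r$ is connected\\
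\>\textbf{return} this graph, pointed at 1
\end{tabbing}
In each round, every morphism $G\to S_n$ is produced with probability $p_n/n!^r$. By Section~\ref{sec:graphs}, the subgroup returned is uniform. The permutation $w(e_1,\dots,e_r)$ is even, so a round succeeds with probability at least $(2+o(1))\,p_n\,n!^3$ by Lemma~\ref{lem:conn}. The rounds are independent, and each has expected cost $\widetilde O(n)$. The announced bound follows.
\end{proof}

\begin{remark}
The exponents in $\Theta$ and $R$ were chosen to keep the proofs short. The implied constants are very large, and we do not claim that the algorithm is practical as it stands.
\end{remark}

\section{Fuchsian groups}

Since $p_n$ does not depend on $h$, the generators $e_i$ may be subject to relations of their own.

\begin{corollary}
Let $G$ be a cocompact Fuchsian group whose quotient orbifold is orientable, of genus at least 2. A uniform subgroup of index $n$ of $G$ can be drawn in expected polynomial time.
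\end{corollary}

\begin{proof}
The group $G$ has a presentation of the form (\ref{eq:pres}), where $w$ is now a product of commutators and of generators $e_i^{\pm1}$ subject to relations $e_i^{m_i}=1$. The solutions of $e^m=1$ are sets of cycles, with exponential generating series $\exp(\sum_{j\mid m}z^j/j)$. The recursive method \cite{FZC} draws them uniformly in polynomial time. With this modification, \textsc{RandomSubgroup} remains exact.

An odd solution of $e^m=1$ has a cycle of even length, and replacing that cycle by fixed points gives an even solution. Each even solution is obtained from at most $mn^m$ odd ones. So all the generators of finite order are even with probability at least $n^{-O(1)}$, and in that case $w$ is even. We conclude by Lemma~\ref{lem:conn}.
\end{proof}

\section{Some questions}

The second handle was used to recover the factor $k^{2k}$, and to favor the permutations $g$ with many fixed points. Our proof therefore leaves out the non-orientable surfaces of genus 3 and 4, and the Fuchsian groups of genus 0 and 1. Triangle groups seem to require a different idea, since their three generators all have a linear number of cycles. Can one draw a uniform subgroup of index $n$ of the $(2,3,7)$ triangle group in polynomial time?

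The factor $\exp(O((\log\log n)^4))$ comes from Lemma~\ref{lem:load}, and ultimately from guessing the order of the long cycles. For free groups, finite index subgroups are generated with $O(n\log n)$ bit operations \cite{BNW}. We do not know whether this bound can be reached for surface groups.

\end{document}
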